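\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbf{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cO}{\mathfrak{o}}
\newcommand{\Ol}{\mathfrak{o}_\ell}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ad}{Ad}
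\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}

\title[Multiplicity one for reductive groups]{A multiplicity one theorem for all reductive groups over discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a reductive group over the ring of integers $\cO$ of a non-archimedean local field, and $\U$ the unipotent radical of a Borel subgroup. We show that every non-degenerate character of $\U(\cO/\pp^\ell)$ induces a multiplicity free representation of $\G(\cO/\pp^\ell)$, with no condition on $\G$, on $\ell$ or on the residue characteristic $p$. Patel and Singla had proved this for $\GL_n$ and $\SL_n$. We deduce it from a sharp form of Rodier's compact approximation of Whittaker models, valid for all quasi-split groups over local fields. We also show that the constituents are exactly the regular representations when $p$ is not a torsion prime of the dual root system, and that no torsion prime can be allowed in general. As applications we count regular representations, compute their dimensions, and obtain branching rules.
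\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a non-archimedean local field with ring of integers $\cO$ and maximal ideal $\pp=(\varpi)$. The residue field $\kk$ has $q$ elements and characteristic $p$, and $\Ol=\cO/\pp^\ell$. Let $\G$ be a reductive group scheme over $\cO$, with connected fibres and Lie algebra $\g$. It is quasi-split, and we fix a Borel subgroup $\B=\T\U$ with maximal torus $\T$ and unipotent radical $\U$.

Let $\U_{(2)}\subseteq\U$ be the product of the absolute root groups of height at least two. Then
\begin{equation}\label{eq:abelian}
\U(\Ol)/\U_{(2)}(\Ol)\cong\prod_a \cO_a/\varpi^\ell\cO_a,
\end{equation}
where $a$ runs over the Galois orbits of simple roots and $\cO_a$ is the unramified extension of $\cO$ of degree $|a|$. A character $\theta$ of $\U(\Ol)$ is \emph{non-degenerate} if it factors through \eqref{eq:abelian} and is non-trivial on each $\varpi^{\ell-1}\cO_a$. An irreducible complex representation of $\G(\Ol)$ \emph{admits a $\theta$-Whittaker model} if it occurs in the Gelfand--Graev representation $\Ind_{\U(\Ol)}^{\G(\Ol)}(\theta)$. We ask whether such a model is unique, and which representations have one.

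Over fields, uniqueness is classical. For $\ell=1$ it is due to Gelfand--Graev, Yokonuma and Steinberg (see \cite[Theorem~8.1.3]{Carter}), and over local fields to Gelfand--Kazhdan, Rodier \cite{Rodier73} and Shalika \cite{Shalika}. These proofs use the Bruhat decomposition, which fails over $\Ol$ for $\ell\geq2$. In that range Hill \cite{Hill} proved uniqueness for $\GL_n$ and even $\ell$, and Patel and Singla \cite{PS} proved it for $\GL_n$ and $\SL_n$ and all $\ell$. They add up the dimensions of explicitly constructed regular representations, and no such construction is available in general. We know of no earlier uniqueness theorem for the other types. Our main result covers every case.

\begin{theorem}\label{thm:main}
For every reductive group scheme $\G$ over $\cO$, every $\ell\geq1$ and every non-degenerate character $\theta$ of $\U(\Ol)$, the representation $\Ind_{\U(\Ol)}^{\G(\Ol)}(\theta)$ is multiplicity free.
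\end{theorem}

This follows from a stronger theorem about $\G(F)$, in which $\G$ may be any connected quasi-split reductive $F$-group, ramified or not. Let $\psi$ be a non-degenerate character of $U=\U(F)$ and let $r\geq0$ be real. There is a unique point $x$ in the apartment of $\T$ at which $\psi$ has depth exactly $r$ on every simple root group. Let $U_x$ be the stabilizer of $x$ in $U$ and $G_{x,r+}$ the Moy--Prasad subgroup. Put
\begin{equation}\label{eq:J}
J=U_x\,G_{x,r+},\qquad \psi_J(uk)=\psi(u)\quad(u\in U_x,\ k\in G_{x,r+}).
\end{equation}
Section~\ref{sec:compact} gives the details.

\begin{theorem}\label{thm:padic}
For every irreducible smooth representation $\pi$ of $\G(F)$,
\[
\dim\Hom_J(\psi_J,\pi)=\begin{cases}1&\text{if $\pi$ is $\psi$-generic and has depth at most $r$,}\\0&\text{otherwise.}\end{cases}
\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:uniqueness}. The idea of approximating $(U,\psi)$ by characters of compact open subgroups is Rodier's \cite{Rodier75}, and was developed by M{\oe}glin--Waldspurger \cite{MW} and Varma \cite{Varma}. Their results concern sufficiently large levels, whereas Theorem~\ref{thm:main} needs every level. For integral $r$, Raskin \cite{Raskin} studied the analogues of the groups $J$ in loop groups, for $D$-modules in characteristic zero. For $r=0$ and unramified groups, the link with the finite Gelfand--Graev representation appears in \cite{DR,DHKM}, and we claim no novelty there. Our key step is Lemma~\ref{lem:key}. Its proof uses convexity in the Bruhat--Tits building in place of the exponential map and the principal nilpotent element, and so it works for every prime.

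We turn to the existence of Whittaker models. Let $\ell\geq2$ and let $\K^j$ be the kernel of $\G(\Ol)\to\G(\cO_j)$. Fix a non-trivial character $\varphi$ of $\kk$. The characters of $\K^{\ell-1}\cong\g(\kk)$ are the $\varphi\circ\xi$ with $\xi\in\g^*(\kk)$. Those $\xi$ which occur in an irreducible representation $\rho$ of $\G(\Ol)$ form one $\G(\kk)$-orbit, the \emph{orbit of $\rho$}.

\begin{definition}
An element $\xi\in\g^*(\bar\kk)$ is \emph{regular} if its stabilizer in $\G_{\bar\kk}$ has dimension $\rk\G$. An irreducible representation of $\G(\Ol)$ is \emph{regular} if its orbit consists of regular elements.
\end{definition}

This extends the definition used in \cite{PS}; see Section~\ref{sec:examples}. We call $p$ \emph{admissible} if it is not a torsion prime of the dual root system. Explicitly, the components of the absolute root system exclude the following primes.
\begin{center}
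\begin{tabular}{c|c|c|c}
$A_n,\ B_n$ & $C_n\,(n\geq3),\ D_n\,(n\geq4),\ G_2$ & $F_4,\ E_6,\ E_7$ & $E_8$\\ \hline
none & $2$ & $2,3$ & $2,3,5$
\end{tabular}
\end{center}

\begin{theorem}\label{thm:regular}
Let $\G$ be a reductive group scheme over $\cO$ and let $\ell\geq2$.
\begin{enumerate}
\item An irreducible representation of $\G(\Ol)$ which admits a $\theta$-Whittaker model for some non-degenerate $\theta$ is regular.
\item If $p$ is admissible, the converse holds.
\item If $p$ is not admissible, the converse fails whenever $p\in\pp^2$ and $\ell\geq4$.
\end{enumerate}
\end{theorem}

In \cite{PS}, parts (1) and (2) were proved for $\GL_n$, and for $\SL_n$ with $p\nmid 2n$. Part (3) shows that no entry of the table can be removed. For non-admissible $p$ we do not decide the converse when $\ell\leq3$ or when $F$ is unramified over $\mathbb Q_p$.

We can now reverse the reasoning of \cite{PS}, and derive the dimensions of regular representations from multiplicity one.

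\begin{theorem}\label{thm:count}
Suppose that $p$ is admissible and the centre of $\G$ is smooth. Let $\ell\geq2$, let $N$ be the number of positive absolute roots, and let $O\subseteq\g^*(\kk)$ be a $\G(\kk)$-orbit of regular elements. Then $\G(\Ol)$ has exactly $q^{(\ell-2)\rk\G}|\G(\kk)|/|O|$ irreducible representations with orbit $O$, and each has dimension $q^{(\ell-2)N}|O|$.
\end{theorem}

Such formulas were obtained from explicit constructions in \cite{Hill,KOS,StSt} for groups of type $A$, and in \cite{Shechter} for symplectic and orthogonal groups with $p$ odd; see also \cite{Takase}. Theorem~\ref{thm:count} also covers exceptional groups, and unitary and odd orthogonal groups with $p=2$. Theorems~\ref{thm:regular} and~\ref{thm:count} are proved in Section~\ref{sec:existence}, using Section~\ref{sec:elements}. Sections~\ref{sec:compact} and~\ref{sec:uniqueness} do not depend on Section~\ref{sec:elements}. Branching rules are given in Section~\ref{sec:restriction}.

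\subsection{Notations}
We write $\Delta$ for the set of absolute simple roots, $s=|\Delta|$, and $\B^-=\T\U^-$ for the opposite Borel subgroup. The height of roots gives a grading $\g=\bigoplus_i\g_i$ over $\cO$. For $i\geq1$, the root groups of height at least $i$ generate a smooth normal subgroup $\U_{(i)}$ of $\B$, with Lie algebra $\fu_{(i)}$ and $\U_{(i)}/\U_{(i+1)}\cong\g_i$. We put $\K^0=\G(\Ol)$, and use $\varpi^j$ to identify $\K^j/\K^{j+1}$ with $\g(\kk)$ for $1\leq j<\ell$. If a group $H$ acts on $V$ and $\eta$ is a character of $H$, then $V^{H,\eta}$ and $V_{H,\eta}$ are the largest subspace and the largest quotient on which $H$ acts by $\eta$. Compact induction is written $\ind$.

\section{Regular elements of $\g^*$}\label{sec:elements}

In this section $G,B,T,U,\g,\dots$ denote the base changes to $\bar\kk$. Since $\g$ and $\g^*$ need not be isomorphic, we prove the facts that we need directly. Put
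\[
\Omega=\{\xi\in\g^*\mid \xi(\fu_{(2)})=0,\ \xi(\g_\alpha)\neq0\text{ for all }\alpha\in\Delta\}.
\]
Fix $\chi\in\Omega$ vanishing on $\g_i$ for all $i\neq1$, and let $\Upsilon=\{\xi\in\g^*\mid \xi|_\fu=\chi|_\fu\}$. Then $\Upsilon$ is $U$-stable, and $\Omega=T\Upsilon$ is $B$-stable and defined over $\kk$.

\begin{lemma}\label{lem:pairing}
The prime $p$ is admissible if and only if, for every $i\geq2$, the pairing
\[
\g_i\times\g_{1-i}\to\bar\kk,\qquad (X,Y)\mapsto\chi([X,Y])
\]
has zero left kernel.
\end{lemma}

\begin{proof}
Only root vectors are involved, so we may assume that $G$ is simple and simply connected. We may also assume that $\chi(e_\alpha)=1$ for $\alpha\in\Delta$, where $(e_\gamma)$ is a Chevalley basis. The matrix entry $\chi([e_\gamma,e_{-\beta}])$ is zero unless $\gamma-\beta\in\Delta$. In that case it is $\pm(m+1)$, with $m$ the largest integer such that $\gamma+m\beta$ is a root.

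\emph{Type $G_2$.} There is one root of each height $i=2,3,4,5$. The matrices are $(\pm1,\pm3)$, $(\pm2)$, $(\pm1)$, $(\pm1)$, so the condition holds exactly when $p\neq2$.

\emph{Type $B_n$.} Put $\epsilon_{n+1}=0$ and $\epsilon_{2n+2-b}=-\epsilon_b$. The positive roots are $\gamma_{a,b}=\epsilon_a-\epsilon_b$ for $1\leq a<b\leq2n+1-a$, of height $b-a$. In the column of $\beta=\gamma_{a,a+i-1}$, the row of $\gamma_{a,a+i}$ has entry $\pm1$, and the rows of $\gamma_{a',a'+i}$ with $a'>a$ have entry $0$. So the rows are independent for all $p$.

\emph{Types $C_n$ $(n\geq3)$ and $F_4$, with $p=2$.} A kernel vector for a standard Levi subgroup is one for $G$, so it suffices to treat $C_3$. For $i=3$ the rows are $\epsilon_1+\epsilon_3,\,2\epsilon_2$ and the columns are $\epsilon_1-\epsilon_3,\,\epsilon_2+\epsilon_3$. The first column has entries $\pm2,0$, so the matrix is singular.

In the remaining cases $p$ does not divide the ratio of the squared root lengths. The normalized invariant form $\kappa$ then pairs $\g_i$ and $\g_{-i}$ perfectly for $i\neq0$, and $\chi=\kappa(f,\cdot)$, where $f\in\g_{-1}$ has all its components non-zero. Since $\chi([X,Y])=-\kappa([f,Y],X)$, the condition says that $\ad f\colon\g_{1-i}\to\g_{-i}$ is surjective for all $i\geq2$. For good $p$ this surjectivity is a theorem of Springer \cite[Proposition~2.2, Theorem~2.6]{Springer}; see also \cite[proof of Lemma~3.1.3]{Riche}.

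There remain the bad primes for $D_n,E_6,E_7,E_8$, and $p=3$ for $F_4$. Here $p$ is not an exponent of the root system, so $\dim\g_{-p}=\dim\g_{-p-1}$. There is a standard Levi subgroup $L$ of type $A_p$ (of type $C_2$ for $F_4$). Under the projection $U^-\to U^-\cap L$, the element $f$ becomes a single Jordan block of size $p+1$ in the standard representation. Hence $f^{[p]}\in\g_{-p}$ is non-zero. It commutes with $f$, so $\ad f\colon\g_{-p}\to\g_{-p-1}$ is not injective, and therefore not surjective.
\end{proof}

For $\xi\in\g^*$ consider the following closed subschemes of the variety of Borel subgroups:
\[
Z_\xi=\{gBg^{-1}\mid (g^{-1}\xi)(\fu)=0\},\qquad
Y_\xi=\{gBg^{-1}\mid (g^{-1}\xi)(\fu_{(2)})=0\}.
\]

\begin{lemma}\label{lem:opposite}
\begin{enumerate}
\item The set $Z_\xi$ is non-empty for every $\xi\in\g^*$.
\item If $\xi\in\Omega$, then $Z_\xi$ is finite and all its members are opposite to $B$.
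\item Two $G$-conjugate elements of $\Upsilon$ are $U$-conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The morphism $G\times^B\fu^\perp\to\g^*$ is defined and proper over $\mathbb Z$. In characteristic zero it is the surjection $G\times^B\fb\to\g$. Its image is closed, so it is surjective in every characteristic.

(2) Write a member of $Z_\xi$ as $bB'b^{-1}$ with $b\in B$ and $T\subseteq B'$. As $b^{-1}\xi\in\Omega$, no $\alpha\in\Delta$ is a root of $B'$. Hence $B'=B^-$. The complete variety $Z_\xi$ thus lies in an affine cell, and is finite.

(3) Let $\xi$ and $\xi'=g\xi$ lie in $\Upsilon$. After conjugating $\xi$ by $U$ we have $B^-\in Z_\xi$, so $gB^-g^{-1}\in Z_{\xi'}$. After conjugating $\xi'$ by $U$ we have $g\in B^-$. Since $\xi(\fu^-)=0$ and $B^-$ acts trivially on $\fb^-/\fu^-$, the forms $\xi$ and $\xi'$ agree on $\fb^-$. They also agree on $\fu$, so they are equal.
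\end{proof}

In characteristic zero $Y_\chi$ is the Peterson variety, and the first half of the next proof follows its well-known stratification.

\begin{lemma}\label{lem:peterson}
For $\xi\in\Upsilon$ we have $\dim Y_\xi=s$. If $p$ is admissible, then $Y_\xi$ is irreducible.
\end{lemma}

\begin{proof}
The scheme $Y_\xi$ contains $B$ and is the zero scheme of a section of a vector bundle of rank $N-s$. So all its components have dimension at least $s$.

We first treat $\xi=\chi$, by induction on $s$. For $n\in U^-$, the form $n^{-1}\chi$ agrees with $\chi$ on $\g_i$ for all $i\leq1$. In particular
\begin{equation}\label{eq:fix}
(n^{-1}\chi)(\fu_{(2)})=0\iff n\chi=\chi.
\end{equation}
Let $C$ be the affine cell of Borel subgroups opposite to $B^-$. A point of $Y_\chi\smallsetminus C$ has the form $B'=nwB^-w^{-1}n^{-1}$, where $n\in U^-$ and $w$ is not the longest element of the Weyl group. Since $n^{-1}\chi$ is non-zero on each simple root space, $w^{-1}\alpha$ is positive or lies in $-\Delta$ for every $\alpha\in\Delta$.

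Put $I=\{\alpha\in\Delta\mid w^{-1}\alpha<0\}$ and $I'=-w^{-1}I\subseteq\Delta$, and let $w_I$ be the longest element attached to $I$. Then $w^{-1}w_I$ sends $I$ to $I'$. It sends $\beta\in\Delta\smallsetminus I$ to a root in $w^{-1}\beta+\mathbb ZI'$, which is positive because $w^{-1}\beta$ is a positive root outside $\mathbb ZI'$. Hence $w=w_I$, and $I\neq\Delta$. So $B'$ lies in the parabolic subgroup $L_IB^-$. It is determined by $B'\cap L_I$, which lies in the analogue of $Y_\chi$ for the Levi subgroup $L_I$. By induction, $\dim(Y_\chi\smallsetminus C)\leq s-1$.

The complement of $C$ is a divisor which meets every complete subvariety of positive dimension. It follows that $\dim Y_\chi=s$, and that $Y_\chi\cap C$ is dense in $Y_\chi$. By \eqref{eq:fix}, $Y_\chi\cap C$ is the stabilizer of $\chi$ in $U^-$. Let $\delta$ be the sum of the positive coroots. Conjugation by $\delta$ preserves this stabilizer and contracts it to $1$, so it is connected. Hence $Y_\chi$ is irreducible. If $p$ is admissible, the differential $\fu^-\to\fu_{(2)}^*$ of the defining section at $B$ is surjective by Lemma~\ref{lem:pairing}. Then $Y_\chi$ is a generically reduced local complete intersection, and so is integral.

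The $Y_\xi$ form a proper family over $\Upsilon$. It is equivariant for the action $\xi\mapsto t^2\delta(t)\xi$ of $\mathbb G_m$, which contracts $\Upsilon$ to $\chi$. By semicontinuity all fibres have dimension $s$. The family is therefore a relative local complete intersection, hence flat. In a proper flat family the locus of geometrically integral fibres is open \cite[12.2.4]{EGA}. For admissible $p$ this locus contains $\chi$ and is $\mathbb G_m$-stable, so it is all of $\Upsilon$.
\end{proof}

\begin{proposition}\label{prop:regular}
An element of $\g^*$ is regular if and only if it is $G$-conjugate to an element of $\Omega$. If $p$ is admissible, every regular element of $\g^*(\kk)$ is $\G(\kk)$-conjugate to an element of $\Omega(\kk)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:opposite}(1), every element is conjugate to some $\xi$ with $\xi(\fu^-)=0$. The orbit $B^-\xi$ then lies in the affine space $E=\xi+(\fb^-)^\perp$ of dimension $N$. Hence the stabilizer $G_\xi$ has dimension at least $\rk G$, and if $\xi$ is regular then $B^-\xi$ is open in $E$.

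Next let $\xi'\in\Upsilon$. The group $U_{\xi'}(\bar\kk)$ acts freely on the finite non-empty set $Z_{\xi'}$, so it is finite. On points, $B_{\xi'}$ is the product of $U_{\xi'}$ and the centre of $G$. Since $G_{\xi'}$ acts on $Y_{\xi'}$, we get $\dim G_{\xi'}\leq s+\dim B_{\xi'}=\rk G$. Thus $\Omega$ consists of regular elements. The space $E$ contains an element $\xi'$ of $\Upsilon$. If $\xi$ is regular, the open orbits $B^-\xi$ and $B^-\xi'$ meet. This proves the first assertion.

Let $p$ be admissible and $\xi\in\g^*(\kk)$ regular. The set $X=\{gBg^{-1}\mid g^{-1}\xi\in\Omega\}$ is non-empty, defined over $\kk$, and open in $Y_\xi$. It is irreducible by Lemma~\ref{lem:peterson}. By Lemma~\ref{lem:opposite}(3), conjugate elements of $\Omega$ are $B$-conjugate, so $G_\xi(\bar\kk)$ is transitive on $X$. By irreducibility, so is its identity component. Lang's theorem gives a $\kk$-rational Borel subgroup in $X$, and this is $\G(\kk)$-conjugate to $B$.
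\end{proof}

\begin{lemma}\label{lem:free}
Suppose that $p$ is admissible, the centre of $G$ is smooth, and $\chi$ is defined over $\kk$. Then a $\G(\kk)$-orbit in $\g^*(\kk)$ which meets $\Upsilon$ does so in exactly $q^N$ points.
\end{lemma}

\begin{proof}
Smoothness of the centre means that the differentials of the simple roots are independent. So the pairing of Lemma~\ref{lem:pairing} has zero left kernel for $i=1$ too. Let $u\in U_{(i)}$ have image $X\neq0$ in $\g_i$. For $\xi\in\Upsilon$ and $Y\in\g_{1-i}$ we have $\xi(\Ad(u)Y-Y)=\chi([X,Y])$, so $u\xi\neq\xi$. Thus $U(\bar\kk)$ acts freely on $\Upsilon$. By Lemma~\ref{lem:opposite}(3), two conjugate points of $\Upsilon(\kk)$ are conjugate by a unique element of $U(\bar\kk)$, which is rational by uniqueness.
\end{proof}

\section{Construction of the pair $(J,\psi_J)$}\label{sec:compact}

In this section $\G$ is a connected quasi-split reductive group over $F$ with Borel subgroup $\T\U$. We write $G,T,U$ for the groups of $F$-points. Let $\Sigma$ be the set of non-divisible relative roots and $\Sigma^+$ the positive ones. For $a\in\Sigma$ let $U_a\supseteq U_{2a}$ be the root groups, with $U_{2a}=1$ if $2a$ is not a root. Then $U/\U_{(2)}(F)=\prod_{a\text{ simple}}U_a/U_{2a}$. A smooth character $\psi$ of $U$ is \emph{non-degenerate} if it factors through this quotient and is non-trivial on each factor. Fix such a $\psi$ and a real number $r\geq0$.

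\subsection{The building}
Let $\cB$ be the reduced Bruhat--Tits building of $G$ and $\cA$ the apartment of $\T$. Choose an origin in $\cA$, so that $\cA$ is a Euclidean vector space. Let $\nu_a$ be the corresponding valuation of $U_a$, with $\varpi$ normalized to have valuation $1$. We use the following standard facts; see \cite[6.4.9, 6.4.48, 7.3.1, \S7.4]{BT} and \cite{MP,KP}.

\medskip\noindent{\bf B.1} The group $G$ acts on $\cB$ by isometries, and balls in $\cB$ are convex. Every geodesic segment has an initial piece of positive length inside a closed chamber.

\medskip\noindent{\bf B.2} (Iwasawa decomposition.) Every closed chamber lies in $u\cA$ for some $u\in U$.

\medskip\noindent{\bf B.3} An element $u\in U_a$ fixes $y\in\cA$ if and only if $\nu_a(u)+a(y)\geq0$. The function $\nu_a$ has discrete image, and the subgroups $\{\nu_a\geq c\}$ form a basis of neighbourhoods of $1$ in $U_a$. The stabilizer $U_y$ of $y$ in $U$ is compact and open in $U$.

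\medskip\noindent{\bf B.4} For $y\in\cB$, the compact open subgroup $G_{y,r+}$ fixes $y$, and $gG_{y,r+}g^{-1}=G_{gy,r+}$. For $y\in\cA$ and $a\in\Sigma$, let $U_{a,y}$ be generated by the elements $u\in U_b$, $b\in\{a,2a\}$, with $\nu_b(u)+b(y)>r$. For every positive system $\Sigma'\subseteq\Sigma$, multiplication is a bijection
\[
\prod_{a\in-\Sigma'}U_{a,y}\times T_{r+}\times\prod_{a\in\Sigma'}U_{a,y}\longrightarrow G_{y,r+},
\]
where the subgroup $T_{r+}\subseteq T$ does not depend on $y$.

\medskip
Note that $U_{a,y}\subseteq U_{a,z}$ whenever $a(y)\leq a(z)$. The next lemma is well known; compare \cite[I.3.1]{SS}.

\begin{lemma}\label{lem:convex}
If $y,y'\in\cB$ and $z\in[y,y']$, then $G_{z,r+}\subseteq G_{y,r+}G_{y',r+}$.
\end{lemma}

\begin{proof}
After conjugation we may assume that $y,y'\in\cA$. Choose $\Sigma'$ with $a(y)\leq a(y')$ for all $a\in\Sigma'$. Then $U_{-a,z}\subseteq U_{-a,y}$ and $U_{a,z}\subseteq U_{a,y'}$ for $a\in\Sigma'$. Now apply {\bf B.4}.
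\end{proof}

Define $w\in\cA$ by $(w,v)=\sum_{a\in\Sigma^+}a(v)$. Then $a(w)>0$ for all $a\in\Sigma^+$.

\begin{lemma}\label{lem:ray}
Let $u\in U$ and $y\in\cA$. Then $u$ fixes $y+tw$ for all large $t$. If $uy\in\cA$, then $uy=y$.
\end{lemma}

\begin{proof}
Write $u$ as a product of elements of positive root groups. The first claim then follows from {\bf B.3}. If $uy\in\cA$, it gives $|tw|^2=|tw+y-uy|^2$ for all large $t$. Comparing constant terms, we get $uy=y$.
\end{proof}

\subsection{The character $\psi_J$}
For each simple $a$, choose $n_a\in U_a$ with $\psi(n_a)\neq1$ and $\nu_a(n_a)$ as large as possible. Let $x\in\cA$ be the unique point with
\begin{equation}\label{eq:x}
\nu_a(n_a)+a(x)=r\qquad\text{for all simple }a.
\end{equation}
Then $\psi$ is trivial on $U\cap G_{x,r+}=\prod_{a\in\Sigma^+}U_{a,x}$. As $U_x$ normalizes $G_{x,r+}$, formula \eqref{eq:J} defines a compact open subgroup $J$ of $G$ and a character $\psi_J$ of $J$. Since $r\geq0$, we have for every simple $a$
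\begin{equation}\label{eq:na}
n_a\in U_x,\qquad\text{and}\qquad n_a\in G_{z,r+}\ \text{ for all $z\in\cA$ with $a(z)>a(x)$}.
\end{equation}

\begin{lemma}\label{lem:key}
If $u\in U\smallsetminus U_x$, then $\psi_J$ is non-trivial on $J\cap G_{ux,r+}$.
\end{lemma}

\begin{proof}
By {\bf B.1} and {\bf B.2}, some $u_1\in U$ moves an initial piece of $[x,ux]$ into $\cA$. Then $u_1\in U_x\subseteq J$ by Lemma~\ref{lem:ray}. Replacing $u$ by $u_1u$ does not affect the claim. So we may assume that $[x,ux]$ contains a point $z=x+v$ of $\cA$ with $v\neq0$.

Take $t>0$ so large that $u$ fixes $x+tw$. Both $x$ and $ux$ are at distance $|tw|$ from this point. Balls are convex, so $|tw-v|\leq|tw|$, that is,
\[
2t\sum_{a\in\Sigma^+}a(v)\geq|v|^2>0.
\]
Hence $a(v)>0$ for some simple $a$, and $n_a\in G_{z,r+}$ by \eqref{eq:na}. By Lemma~\ref{lem:convex} we can write $n_a=kh$ with $k\in G_{x,r+}$ and $h\in G_{ux,r+}$. Then $h=k^{-1}n_a$ lies in $J$, and $\psi_J(h)=\psi(n_a)\neq1$.
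\end{proof}

\section{Uniqueness of Whittaker models}\label{sec:uniqueness}

We keep the notation of Section~\ref{sec:compact}. For a smooth representation $V$ of $G$, put $V_{\leq r}=\sum_{y\in\cB}V^{G_{y,r+}}$. This is a subrepresentation. An irreducible $V$ has depth at most $r$ exactly when $V_{\leq r}\neq0$, and is $\psi$-generic exactly when $V_{U,\psi}\neq0$.

\begin{theorem}\label{thm:approx}
For every smooth representation $V$ of $G$, the natural map $V^{J,\psi_J}\to V_{U,\psi}$ is injective, and its image is the image of $V_{\leq r}$.
\end{theorem}

\begin{proof}
Let $e$ be the projector onto $V^{J,\psi_J}$, given by averaging $\psi_J(j)^{-1}j$ over $j\in J$. Thus $ej=\psi_J(j)e$ for $j\in J$.

Let $v\in V^{J,\psi_J}$. For $u\in U_x$ we have $euv=\psi(u)v$. For $u\in U\smallsetminus U_x$, the vector $uv$ is fixed by $G_{ux,r+}$, so $euv=0$ by Lemma~\ref{lem:key}. Suppose that $v$ maps to zero in $V_{U,\psi}$. As $U$ is the increasing union of its compact open subgroups, there is one such subgroup $U'\supseteq U_x$ with
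\[
\int_{U'}\psi(u)^{-1}uv\,du=0.
\]
Applying $e$ gives $\operatorname{vol}(U_x)\,v=0$. This proves injectivity.

Clearly $V^{J,\psi_J}\subseteq V_{\leq r}$. By {\bf B.2}, the image of $V_{\leq r}$ is spanned by the images of vectors $v\in V^{G_{y,r+}}$ with $y\in\cA$. If $a(y)>a(x)$ for some simple $a$, then $n_av=v$ by \eqref{eq:na}, and $v$ maps to zero. Otherwise $U_{-a,x}\subseteq U_{-a,y}$ for all $a\in\Sigma^+$, and {\bf B.4} gives $J=U_x\,(G_{x,r+}\cap G_{y,r+})$. Then $ev$ is the average of $\psi(u)^{-1}uv$ over $u\in U_x$, so it has the same image as $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:padic}}
Uniqueness of Whittaker models for quasi-split groups over $F$ \cite{Rodier73,Shalika} states that $\dim\pi_{U,\psi}\leq1$ for irreducible $\pi$. The subrepresentation $\pi_{\leq r}$ is $\pi$ if the depth is at most $r$, and is zero otherwise. Now apply Theorem~\ref{thm:approx}. \qed

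\begin{corollary}\label{cor:compact}
\begin{enumerate}
\item For every compact subgroup $K$ of $G$ containing $J$, the representation $\Ind_J^K(\psi_J)$ is multiplicity free.
\item The Hecke algebra of $(G,J,\psi_J)$ is commutative.
\item We have $\ind_J^G(\psi_J)\cong\big(\ind_U^G(\psi)\big)_{\leq r}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\sigma$ be an irreducible smooth representation of $K$. The representation $\ind_K^G(\sigma)$ is non-zero and finitely generated, so it has an irreducible quotient $\pi$. By Frobenius reciprocity $\sigma$ embeds in $\pi|_K$. Hence $\dim\Hom_J(\psi_J,\sigma)\leq\dim\Hom_J(\psi_J,\pi)\leq1$.

(2) By Theorem~\ref{thm:padic}, a commutator in the Hecke algebra acts as zero on every irreducible smooth representation. These representations separate the elements of $C_c^\infty(G)$ \cite[\S2]{BZ}.

(3) Apply Theorem~\ref{thm:approx}, with $\psi^{-1}$ in place of $\psi$, to $V=C_c^\infty(G)$ under left translation. We obtain an injection $\ind_J^G(\psi_J)\to\ind_U^G(\psi)$ which commutes with right translation. The space $V_{\leq r}$ is spanned by the characteristic functions of the cosets $G_{y,r+}g=gG_{g^{-1}y,r+}$, so it is the same for the left and right actions. Taking fixed vectors under a compact open subgroup is exact, so the image of $V_{\leq r}$ is $(\ind_U^G(\psi))_{\leq r}$.
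\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
Let $\G$ be reductive over $\cO$. Take as origin of $\cA$ the hyperspecial point $x_0$ fixed by $K=\G(\cO)$, and put $r=\ell-1$. Then $U_{x_0}=\U(\cO)$, and $G_{x_0,r+}$ is the kernel of the surjection $K\to\G(\Ol)$. The simple relative roots correspond to the Galois orbits $a$ in \eqref{eq:abelian}. For each of them, $U_a/U_{2a}$ is the fraction field $F_a$ of $\cO_a$, and $\nu_a$ induces the usual filtration on $F_a$.

Extend each component of $\theta$ from $\cO_a$ to $F_a$. This gives a non-degenerate character $\psi$ of $U$, which is trivial on each $\varpi^\ell\cO_a$ and non-trivial on each $\varpi^{\ell-1}\cO_a$. So $\nu_a(n_a)=\ell-1$, and \eqref{eq:x} gives $x=x_0$. Therefore $J$ is the preimage of $\U(\Ol)$ in $K$, and $\psi_J$ is the inflation of $\theta$. The theorem is now Corollary~\ref{cor:compact}(1). \qed

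\section{Existence of Whittaker models}\label{sec:existence}

From now on $\G$ is reductive over $\cO$ and $\ell\geq2$. Write $U_{(i)}^j=\U_{(i)}(\Ol)\cap\K^j$. Let $\chi$ and $\Upsilon$ be as in Section~\ref{sec:elements}, with $\chi$ defined over $\kk$. We say that a character of $\U(\Ol)/\U_{(2)}(\Ol)$ has \emph{leading term} $\chi$ if it restricts to $\varphi\circ\chi$ on $U_{(1)}^{\ell-1}\cong\fu(\kk)$. The non-degenerate characters are exactly those which have such a leading term, and each $\chi$ is the leading term of $q^{(\ell-1)s}$ of them.

For a finite dimensional representation $\rho$ of $\G(\Ol)$, let $\rho_\xi$ be the eigenspace of $\K^{\ell-1}$ for $\varphi\circ\xi$. Put
\[
W=\bigoplus_{\xi\in\Upsilon(\kk)}\rho_\xi .
\]
This is the eigenspace of $U_{(1)}^{\ell-1}$ for $\varphi\circ\chi$, and it is stable under $\U(\Ol)$ and $\K^1$. The next proof adapts the familiar device of exchanging roots.

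\begin{proposition}\label{prop:exchange}
Let $p$ be admissible. Then
\[
\dim W=q^{(\ell-1)(N-s)}\sum_\theta\dim\Hom_{\U(\Ol)}(\theta,\rho),
\]
where $\theta$ runs over the characters with leading term $\chi$. If the centre of $\G$ is smooth, then $\dim W=q^{(\ell-1)N}\dim\Hom_{\U(\Ol)}(\theta,\rho)$ for each such $\theta$.
\end{proposition}

\begin{proof}
For $0\leq j\leq\ell-2$ and $i\geq2$, put $H_{j,i}=U_{(i)}^j\,U_{(2)}^{j+1}$. In lexicographic order these groups form a descending chain of normal subgroups of $\U(\Ol)$. The chain begins with $\U_{(2)}(\Ol)$ and ends with $U_{(2)}^{\ell-1}$, which acts trivially on $W$. We have $H_{j,i}/H_{j,i+1}\cong\g_i(\kk)$; write $X_n$ for the class of $n\in H_{j,i}$. Decompose
\[
W^{H_{j,i+1}}=\bigoplus_\eta W_\eta
\]
according to the characters $\eta$ of $\g_i(\kk)$. We claim that all $W_\eta$ have the same dimension.

Given $Y\in\g_{1-i}(\kk)$, choose $y\in\K^{\ell-1-j}$ with class $Y$ modulo $\K^{\ell-j}$. Since $y\in\K^1$, it preserves $W$. For $n\in H_{j,i}$, the commutator $y^{-1}nyn^{-1}$ lies in $\K^{\ell-1}\cong\g(\kk)$. It equals $\Ad(n)Y-Y$ if $j=0$. It equals $[X,Y]$ if $j\geq1$, where $X\in\fu_{(i)}(\kk)$ is the class of $n$ in $\K^j/\K^{j+1}$. In both cases it lies in $[X_n,Y]+\fu_{(2)}(\kk)\subseteq\fu(\kk)$. Hence, for $v\in W_\eta$,
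\[
nyv=y\,(y^{-1}nyn^{-1})\,nv=\varphi\big(\chi([X_n,Y])\big)\,\eta(X_n)\,yv.
\]
So $y$ embeds $W_\eta$ in $W_{\eta\eta_Y}$, where $\eta_Y=\varphi(\chi([\,\cdot\,,Y]))$. By Lemma~\ref{lem:pairing}, every character of $\g_i(\kk)$ is some $\eta_Y$. This proves the claim.

It follows that $\dim W^{H_{j,i+1}}=|\g_i(\kk)|\dim W^{H_{j,i}}$. Multiplying over all $i$ and $j$ gives $\dim W=q^{(\ell-1)(N-s)}\dim W^{\U_{(2)}(\Ol)}$, which is the first formula.

If the centre is smooth, the map from $\T$ to the adjoint torus is smooth. Then $\T(\Ol)\cap\K^1$ acts on \eqref{eq:abelian} through the whole group $\prod_a(1+\varpi\cO_a)$. It is therefore transitive on the characters with leading term $\chi$, and all terms of the sum are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:regular}}
(1) Suppose that $\rho$ admits a $\theta$-Whittaker model, and let $\chi$ be the leading term of $\theta$. Then $W\neq0$, so the orbit of $\rho$ meets $\Upsilon$. It is regular by Proposition~\ref{prop:regular}.

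(2) If $\rho$ is regular, its orbit meets $\Omega(\kk)$ by Proposition~\ref{prop:regular}. So $W\neq0$ for some $\chi$, and Proposition~\ref{prop:exchange} provides $\theta$.

(3) As $p\in\pp^2$, we have $\cO_2=\kk[\varepsilon]$, with $\varepsilon$ the class of $\varpi$. Over $\cO_2$ the triple $(\G,\B,\T)$ is the base change of its special fibre, since both are determined by the same based root datum with Galois action. As $\ell\geq4$, there is an equivariant isomorphism $\K^{\ell-2}\cong\g(\cO_2)$. Using the character $b+c\varepsilon\mapsto\varphi(c)$ of $\cO_2$, we identify the characters of $\K^{\ell-2}$ with $\g^*(\cO_2)$. Restriction to $\K^{\ell-1}$ is then reduction modulo $\varepsilon$.

By Lemma~\ref{lem:pairing} and the grading, there are $i\geq2$ and $0\neq X\in\g_i(\kk)$ with $\chi([X,\g(\kk)])=0$. Choose $\zeta\in\g^*(\kk)$ which vanishes on $\g_j$ for $j\neq i$ and has $\zeta(X)=1$. Let $\rho$ be any irreducible representation lying above $\xi=\chi+\varepsilon\zeta$. Its orbit contains $\chi$, so it is regular by Proposition~\ref{prop:regular}.

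Suppose that $\rho$ admits a $\theta$-Whittaker model. Then some character of $\K^{\ell-2}$ in $\rho$ agrees with $\theta$ on $U_{(1)}^{\ell-2}$. By Clifford theory it is $g^{-1}\xi$ for some $g\in\G(\cO_2)$. Writing $\bar g$ for the reduction of $g$, we get
\[
(g^{-1}\xi)(\fu_{(2)}(\cO_2))=0,\qquad \bar g^{-1}\chi\in\Omega.
\]
Since $\chi(\fu^-)=0$, Lemma~\ref{lem:opposite}(2) shows that $\bar g^{-1}\B^-\bar g$ is opposite to $\B$. Thus $\bar g\in\U^-(\kk)\B(\kk)$. Right multiplication of $g$ by $\B(\kk)$ preserves both conditions, so we may assume $g=(1+\varepsilon Y)n$ with $Y\in\g(\kk)$ and $n\in\U^-(\kk)$. By \eqref{eq:fix}, $n$ fixes $\chi$. Hence $X'=\Ad(n)X$ satisfies $\chi(X')=0$ and $\chi([Y,X'])=0$. Also $\zeta(X')=1$, because $X'-X$ has only components of degree less than $i$. Therefore
\[
0=\xi(\Ad(g)X)=\chi(X')+\varepsilon\big(\chi([Y,X'])+\zeta(X')\big)=\varepsilon,
\]
a contradiction. \qed

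\begin{corollary}\label{cor:model}
Let $p$ be admissible and let $\theta$ have leading term $\chi$. If the centre of $\G$ is smooth, then $\Ind_{\U(\Ol)}^{\G(\Ol)}(\theta)$ is the sum of the irreducible representations whose orbit meets $\Upsilon$, each taken once. If the centre is a torus, these are all the regular representations.
\end{corollary}

\begin{proof}
The first claim combines Theorem~\ref{thm:main} and Proposition~\ref{prop:exchange}. If the centre is a torus, then $\T(\Ol)$ surjects onto the $\Ol$-points of the adjoint torus, by Lang's theorem and smoothness. So all non-degenerate characters are conjugate, and Theorem~\ref{thm:regular} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}}
By Proposition~\ref{prop:regular} we can choose $\chi$ so that $O$ meets $\Upsilon$. Let $\rho$ be irreducible with orbit $O$. Then $W\neq0$, so Proposition~\ref{prop:exchange} and Theorem~\ref{thm:main} give $\dim W=q^{(\ell-1)N}$. The spaces $\rho_\xi$ for $\xi\in O$ all have the same dimension. By Lemma~\ref{lem:free}, $W$ is the sum of $q^N$ of them. Hence $\dim\rho=q^{(\ell-2)N}|O|$.

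The part of the group algebra of $\G(\Ol)$ lying above $O$ has dimension
\[
\sum_\rho(\dim\rho)^2=|O|\,[\G(\Ol):\K^{\ell-1}]=|O|\,|\G(\kk)|\,q^{(\ell-2)(2N+\rk\G)}.
\]
Dividing by $q^{2(\ell-2)N}|O|^2$ gives the number of representations. \qed

\section{Examples: $\SL_n$ and $G_2$}\label{sec:examples}

The trace form identifies $\g^*$ with the space of $n\times n$ matrices for $\GL_n$, and with matrices modulo scalars for $\SL_n$. The set $\Omega$ consists of the matrices which vanish below the subdiagonal and have non-zero subdiagonal entries. These are cyclic, and include the companion matrices. So by Proposition~\ref{prop:regular} the regular elements are the cyclic matrices, as in \cite{PS}. All primes are admissible in type $A$. Hence the representations of $\SL_n(\Ol)$ with a Whittaker model are exactly the regular ones, even when $p\mid 2n$.

Smoothness of the centre cannot be dropped from Theorem~\ref{thm:count}. Take $\G=\SL_2$ and $\cO_2=\mathbb F_2[\varepsilon]$. The two matrices with characteristic polynomial $t^2+t+1$ differ by a scalar, so they give a regular orbit $O$ with one element. The group $\SL_2(\cO_2)$ is a split extension of $\SL_2(\mathbb F_2)\cong S_3$ by $\K^1$. The representations with orbit $O$ therefore have dimensions $1,1,2$.

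Now let $\G$ be of type $G_2$ and $\cO=\mathbb F_2[[t]]$, with simple roots $\alpha$ (short) and $\beta$ (long). In the proof of Theorem~\ref{thm:regular}(3) one may take $X=e_{2\alpha+\beta}$, and for $\zeta$ the corresponding coordinate. For $\ell\geq4$, the irreducible representations above $\chi+\varepsilon\zeta$ are regular and have no Whittaker model. The Gelfand--Graev representation is nevertheless multiplicity free.

\section{Branching rules}\label{sec:restriction}

The following extends the result of \cite{PS} on restriction from $\GL_n(\Ol)$ to $\SL_n(\Ol)$.

\begin{theorem}
Let $H$ be a normal subgroup of $\G(\Ol)$ containing $\U(\Ol)$, for instance the group of $\Ol$-points of the derived group. If an irreducible representation $\rho$ of $\G(\Ol)$ admits a $\theta$-Whittaker model for a non-degenerate $\theta$, then $\rho|_H$ is multiplicity free. For admissible $p$ this applies to every regular representation.
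\end{theorem}

\begin{proof}
By Clifford theory, all constituents of $\rho|_H$ have the same multiplicity. This multiplicity divides $\dim\Hom_{\U(\Ol)}(\theta,\rho)$, which is $1$ by Theorem~\ref{thm:main}. The last claim follows from Theorem~\ref{thm:regular}(2).
\end{proof}

We also obtain a rule for restriction from $\G(F)$ to $\G(\cO)$.

\begin{theorem}
Suppose that $p$ is admissible and the centre of $\G$ is a torus. Let $\ell\geq2$, and let $\psi$ extend a non-degenerate character $\theta$ of $\U(\Ol)$ as in Section~\ref{sec:proof-main}. An irreducible smooth representation $\pi$ of $\G(F)$ contains a regular representation of $\G(\Ol)$ if and only if it is $\psi$-generic of depth at most $\ell-1$. In that case it contains exactly one, with multiplicity one.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:model}, the total multiplicity in $\pi|_{\G(\cO)}$ of the regular representations of $\G(\Ol)$ is $\dim\Hom_J(\psi_J,\pi)$, with $r=\ell-1$. Theorem~\ref{thm:padic} computes this number.
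\end{proof}

\end{document}
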